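\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Sharp bounds for automorphism groups]{Sharp linear bounds for birational automorphism groups of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

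\begin{abstract}
Let $X$ be an $n$-fold of general type and maximal Albanese dimension, with volume $V$. We prove that $|\Bir(X)|\le \frac{12^n}{n!}\,jV$, where $j$ is the least index of an abelian subgroup in the image of $\Bir(X)$ in $\GL(H^0(X,\Omega^1_X))$. Equality occurs for every $n\ge2$. If $\Alb(X)$ is simple, then $|\Bir(X)|\le 37n(n+1)\frac{2^n}{n!}V$. This replaces a bound $d_nV^{10}$ of D.-Q.~Zhang and needs no smoothness of the Albanese image. If the action on $1$-forms is solvable, we get a linear bound whose constant is $\exp(O(n^2\log^2n))$.
\end{abstract}

\maketitle

\section{\bf Introduction}

All varieties are defined over $\CC$. Let $X$ be a smooth projective $n$-fold of general type and $V=V(X)$ its volume. The inequality $|\Bir(X)|\le 42^nV$ is due to Hurwitz for $n=1$ and to Xiao \cite{Xi} for $n=2$. In higher dimension, Xiao \cite{Xi96} gave a linear bound for abelian groups when $K_X$ is nef. Sharp constants for abelian groups acting on threefolds on the Noether line were found by Hu and Liu \cite{HL}.

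Zhang \cite[Theorem 1.2]{Zh} proved $|\Bir(X)|\le d_nV^{10}$ for $n\ge3$ under three conditions:
\begin{itemize}
\item[(i)] $\alb_X$ is generically finite onto a variety $W$ of general type;
\item[(ii)] $W$ is smooth;
\item[(iii)] $\Alb(X)$ is simple, or each element of $\Bir(X)$ acts on $\Alb(X)$ either as a translation or with a non-empty finite fixed locus.
\end{itemize}
Later, Hacon, McKernan and Xu \cite{HMX} proved $|\Bir(X)|\le c_nV$ for all varieties of general type, without a value for $c_n$. Such a universal constant has to be very large. Esser, Totaro and Wang \cite{ETW} constructed $n$-folds of general type with $V<2^{-2^{n/2}}$ for large $n$, so $c_n>2^{2^{n/2}}$.

This paper is about the size of the constant when $X$ has maximal Albanese dimension. In the situation of Zhang's theorem with $\Alb(X)$ simple, it turns out to tend to zero faster than exponentially.

Like \cite{Zh}, we study the action on the Albanese variety, and we handle fibrations by Kawamata's product formula. The translation part of the group is controlled by the Clifford--Severi inequality, at a cost of exactly $2^n/n!$. A cyclic linear part of order $m$ produces at least a fixed multiple of $m$ independent symmetric differentials. To pass from abelian to solvable groups, we show that dividing by an abelian group costs only a factor $O(n^2)$ in the Seshadri constant of the canonical class. We then show that only $O(\log n)$ steps of the derived series have to be paid for in each dimension.

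In the following three theorems, $X$ is a smooth projective $n$-fold of general type and maximal Albanese dimension, $G$ is a subgroup of $\Bir(X)$, and $G_0$ is the image of $G$ in $\GL(H^0(X,\Omega_X^1))$.

\begin{thm}\label{Th1}
Let $j$ be the least index of an abelian subgroup of $G_0$. Then
$$\text{\rm(1)}\quad |G|\le \frac{2^n}{n!}\,|G_0|\,V,\qquad\qquad
\text{\rm(2)}\quad |G|\le \frac{12^n}{n!}\,j\,V .$$
For every $n\ge2$, equality is attained in {\rm(1)} with $G_0$ trivial, and in {\rm(2)} with $G_0$ abelian.
\end{thm}

The next result contains Zhang's theorem. Conditions (i) and (ii) are replaced by maximal Albanese dimension alone, the exponent $10$ becomes $1$, and the constants are explicit.

\begin{thm}\label{Th2}
\begin{itemize}
\item[\rm(1)] If $\Alb(X)$ is simple, then
$$|\Bir(X)|\le 37\,n(n+1)\,\frac{2^n}{n!}\,V .$$
In particular $|\Bir(X)|\le 592\,V$ for all $n$, and $|\Bir(X)|<V$ for $n\ge 11$.
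\item[\rm(2)] If the simple isogeny factors of $\Alb(X)$ are pairwise non-isogenous, then $|\Bir(X)|\le \frac{42^n}{n!}\,V$.
\item[\rm(3)] If each element of $G$ acts on $\Alb(X)$ as a translation or with a non-empty finite fixed locus, then $|G|\le 24\,(2n+4)^{4n}\,V$.
\end{itemize}
\end{thm}

When $j$ is large, the following bound may be much better than Theorem \ref{Th1}.

\begin{thm}\label{Th3}
Suppose that $G_0$ has a solvable subgroup of index $s$. Then
$$|G|\le s\,(n+2)^{120\,n^2\log_2(n+2)}\,V .$$
If this subgroup has derived length at most $\ell$, then also
$|G|\le s\,4^n\big(2(n+2)^2\big)^{\ell n}\,V$.
\end{thm}

\begin{rem}\label{remIntro}
(1) If $2n+1\ge5$ is prime, the constant in Theorem \ref{Th2} (1) cannot be less than $(4n+2)2^n/n!$; see Example \ref{example}. So for these $n$ it is optimal up to a factor $O(n)$.

(2) For $q=q(X)\ge71$ one has $j\le(q+1)!$ by Collins \cite{Co}. Thus, if $\alb_X$ is also surjective and $n\ge71$, then $|\Bir(X)|\le (n+1)12^nV$. Example \ref{example} gives such an $X$ with a group of order $12^nV$.
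\end{rem}

The $n$-th power of a Hurwitz curve has $|\Bir(X)|=42^nV$, while Fermat hypersurfaces of large dimension exceed this value \cite{HMX}. The latter are regular, and we expect the following.

\begin{conj}\label{conj}
Every $n$-fold of general type and maximal Albanese dimension satisfies $|\Bir(X)|\le 42^nV$.
\end{conj}

We do not prove this conjecture. It follows from our results when $j\le(7/2)^nn!$, and when $\Alb(X)$ has no repeated isogeny factor. Our methods give no constant depending on $n$ alone when $G_0$ has large non-abelian composition factors.

\begin{setup}{\bf Terminology and Notation.}\label{setup}
The volume of a divisor $D$ on an $n$-fold is $V(D)=\limsup_k n!\,h^0(kD)/k^n$. The invariants $V(W)$ and $P_2(W)=h^0(2K)$ of a singular variety $W$ are computed on a resolution. A map is \emph{generically finite} if it is so onto its image.

A \emph{triple} $(X,G,a)$ consists of a smooth projective variety $X$ of general type and positive dimension, a subgroup $G\le\Aut(X)$, and a generically finite $G$-equivariant morphism $a:X\to A$ to an abelian variety on which $G$ acts by automorphisms of the underlying variety. The \emph{linear part} $G_0$ is the image of $G$ in the group of automorphisms of $A$ modulo translations. We put $H=\ker(G\to G_0)$ and $W=a(X)$.

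Replacing $A$ by the smallest translate of an abelian subvariety containing $W$ replaces $G_0$ by a quotient. When $A$ is this smallest translate, we say that $W$ \emph{generates} $A$. We call $A$ \emph{$G_0$-simple} if it has no $G_0$-stable abelian subvariety other than $0$ and $A$.

In the theorems above, an equivariant resolution makes the finite group $G$ act regularly, and then $(X,G,\alb_X)$ is a triple with linear part $G_0$.
\end{setup}

\section{\bf Preliminary results}

We first list the geometric results to be used. For a divisor $M$ on a smooth projective variety $Y$, put
$$h^0_{\rm gen}(M)=\min\{h^0(M\otimes\alpha)\mid \alpha\in\Pic^0(Y)\}.$$

\begin{thm}\label{Severi}
Let $Y$ be a smooth projective $n$-fold of maximal Albanese dimension.
\begin{itemize}
\item[\rm(1)] {\rm(Barja \cite{Ba} for nef $M$; Barja--Pardini--Stoppino \cite{BPS})} Every divisor $M$ on $Y$ satisfies $V(M)\ge n!\,h^0_{\rm gen}(M)$.
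\item[\rm(2)] {\rm(Jiang \cite[Theorem 1.4]{Ji})} If $Y$ is of general type, then $V(Y)\ge2\,n!$.
\end{itemize}
\end{thm}

\begin{thm}\label{fib}
\begin{itemize}
\item[\rm(1)] {\rm(Kawamata, Appendix to \cite{Zh})} Let $X\to Y$ be a surjective morphism with connected fibres between smooth projective varieties of dimensions $n$ and $k$. If $Y$ and the general fibre $F$ are of general type, then
$$\frac{V(X)}{n!}\ge\frac{V(Y)}{k!}\cdot\frac{V(F)}{(n-k)!}.$$
\item[\rm(2)] {\rm(Ueno \cite[Theorem 10.9]{Ue})} Let $W\subsetneq A$ be a subvariety generating the abelian variety $A$, and $B$ the identity component of its stabilizer under translations. Then $W/B$ is of general type and has positive dimension.
\end{itemize}
\end{thm}

\begin{thm}\label{tools}
\begin{itemize}
\item[\rm(1)] {\rm(Ein--K\"uchle--Lazarsfeld \cite[Proposition 2.3]{EKL})} Let $Y,P$ be smooth varieties with $P$ affine, and $M$ a line bundle on $Y$. Let $\Gamma\subseteq\mathcal Z\subseteq Y\times P$ be irreducible subvarieties, with $\mathcal Z$ dominating $Y$. For every $E\in|{\rm pr}_1^*M|$ there is $E'\in|{\rm pr}_1^*M|$ not containing $\mathcal Z$ such that $\mult_\Gamma E'\ge\mult_\Gamma E-\mult_{\mathcal Z}E$.
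\item[\rm(2)] {\rm(Kawamata's subadjunction with tie breaking, see \cite[8.6.1, 8.7.1]{Ko07})} Let $X$ be a projective klt variety, $D\ge0$ a $\QQ$-Cartier $\QQ$-divisor, and $L$ an ample $\QQ$-divisor. Let $Z$ be a subvariety such that, near its generic point, $(X,D)$ is log canonical with $Z$ as its only log canonical centre. Then on the normalization $Z^\nu$ we have $(K_X+D+L)|_{Z^\nu}\sim_\QQ K_{Z^\nu}+\Theta$ with $\Theta\ge0$.
\end{itemize}
\end{thm}

The argument for the next lemma is familiar from the work of Chen and Hacon \cite{CH}.

\begin{lem}\label{adj}
Let $Y$ be a smooth projective $n$-fold of maximal Albanese dimension, $B$ a big integral divisor, and $M=K_Y+B$.
\begin{itemize}
\item[\rm(1)] We have $h^0_{\rm gen}(M)\ge1$, and $|2M|$ defines a generically finite map.
\item[\rm(2)] If $Y$ is of general type, then $V(Y)\ge n!\,P_2(Y)/2^n$.
\end{itemize}
\end{lem}

\begin{proof}
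Put $\mathcal F=\OO_Y(M)\otimes\mathcal J(\|B\|)$. By Nadel vanishing \cite[11.2.12]{La}, the tensor product of $\mathcal F$ with any nef line bundle has no higher cohomology. Hence the higher direct images of $\mathcal F$ under $\alb_Y$ vanish, and $(\alb_Y)_*\mathcal F$ has no higher cohomology after any twist by $\Pic^0$. This sheaf is non-zero because $\alb_Y$ is generically finite. So its Fourier--Mukai transform is a non-zero vector bundle \cite{Mu}, and $h^0(\mathcal F\otimes\alpha)$ is a positive number independent of $\alpha\in\Pic^0(Y)$. Thus $h^0_{\rm gen}(M)\ge h^0(\mathcal F)\ge1$.

If $B=K_Y$, all sections of $2K_Y$ vanish along $\mathcal J(\|2K_Y\|)\subseteq\mathcal J(\|K_Y\|)$. So $h^0(\mathcal F)=P_2(Y)$, and (2) follows from Theorem \ref{Severi} (1).

Choose $D_\alpha\in|M\otimes\alpha|$ depending algebraically on $\alpha$ in a dense open set of $\Pic^0(Y)$. Suppose that the map defined by $|2M|$ is not generically finite. Then it contracts a curve $C$ through a general point. This curve is not contracted by $\alb_Y$ and does not lie in a general $D_\alpha$. On the normalization $C^\nu$, the divisor $D_\alpha+D_{-\alpha}\in|2M|$ cuts out a divisor independent of the general $\alpha$. So $D_\alpha|_{C^\nu}$ takes finitely many values, and $\Pic^0(Y)\to\Pic^0(C^\nu)$ is zero. This is a contradiction.
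\end{proof}

We end \S2 with three facts on finite groups.

\begin{lem}\label{groups}
\begin{itemize}
\item[\rm(1)] A finite subgroup of a division ring of characteristic zero has a subgroup $G_1$ of index at most $6$ containing a normal cyclic subgroup which is its own centralizer in $G_1$.
\item[\rm(2)] A finite subgroup of $\GL_q(\CC)$ acting freely on $\CC^q\setminus\{0\}$ has a subgroup of index at most $24$ and derived length at most $2$.
\item[\rm(3)] A non-trivial finite solvable group $Q$ has derived length less than $3\log_2\log_2|Q|+9$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Amitsur \cite[Theorem 7]{Am}, the group is one of the following:
\begin{itemize}
\item a cyclic or metacyclic group $M$ having a self-centralizing normal cyclic subgroup;
\item $\SL_2(3)\times M$ with such an $M$ of order prime to $6$;
\item the binary octahedral group;
\item the binary icosahedral group.
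\end{itemize}
Take for $G_1$, respectively, $M$, $Q_8\times M$, the generalized quaternion group of order $16$, and the dicyclic group of order $20$.

(2) The group is a Frobenius complement, so Zassenhaus' theorems \cite[18.2, 18.6]{Pa} apply. If it is solvable, it has a metacyclic normal subgroup whose quotient embeds in $S_4$. Otherwise it has a subgroup $\SL_2(5)\times M$ of index at most $2$ with $M$ metacyclic, and we take $(\ZZ/10)\times M$.

(3) Glasby \cite{Gl} proved that the derived length is less than $3\log_2r+9$, where $r\le\log_2|Q|$ is the composition length.
\end{proof}

\section{\bf Groups acting by translations}

In this section we bound the kernel $H$ of $G\to G_0$ and construct the extremal examples.

\begin{prop}\label{trans}
For an $n$-dimensional triple $(X,G,a)$ we have $|H|\le 2^nV(X)/n!$. Moreover, $H^0(X,4K_X)^H$ defines a generically finite map.
\end{prop}

\begin{proof}
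The group $H$ acts on $A$ through a finite group $T$ of translations. So $Y_0=X/H$ has a generically finite morphism to the abelian variety $A/T$. By the ramification formula, $K_X$ is the pullback of $K_{Y_0}+\Delta$. Here $(Y_0,\Delta)$ is klt and the non-zero coefficients of $\Delta$ have the form $1-1/r\ge1/2$.

Let $\mu:Y\to Y_0$ be a resolution; $Y$ has maximal Albanese dimension. Let $D$ be the sum of the strict transform of $\lceil\Delta\rceil$ and all exceptional prime divisors. Then $B=K_Y+D\ge\mu^*(K_{Y_0}+\Delta)$ is big. The divisor $M=K_Y+B$ satisfies
$$\mu_*M=2K_{Y_0}+\lceil\Delta\rceil\le2(K_{Y_0}+\Delta).$$
Hence $H^0(Y,kM)\subseteq H^0(X,2kK_X)^H$ for all $k$, and
$$V(M)\le 2^nV(K_{Y_0}+\Delta)=2^nV(X)/|H|.$$
By Lemma \ref{adj} (1) and Theorem \ref{Severi} (1), $V(M)\ge n!$. This gives the first assertion. The second follows from Lemma \ref{adj} (1) and the inclusion for $k=2$.
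\end{proof}

\begin{ex}\label{example}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n\ge2$, with $\Theta$ a symmetric divisor. Let $G_0$ be a finite group of group automorphisms of $A$ preserving $\Theta$. Put $L=\OO_A(2\Theta)$. The reduced divisor $[2]^*\Theta\in|2L|$ defines a double cover $X_0\to A$.

The pair $(A,\Theta)$ is log canonical \cite[17.13]{Ko95}. So $X_0$ is klt and Gorenstein, hence canonical. A resolution $X$ of $X_0$ has
$$V(X)=2L^n=2^{n+1}n!,\qquad q(X)=n+h^1(L^{-1})=n.$$
The group $A[2]\rtimes G_0$ preserves the branch divisor and the isomorphism class of $L$. Its lifts form a group $G\le\Bir(X)$ with linear part $G_0$ and of order
$$|G|=2\cdot4^n|G_0|=\frac{2^n}{n!}\,|G_0|\,V(X).$$

Let $E$ be the elliptic curve with an automorphism of order $6$, and take $A=E^n$ with the product polarization. For $G_0=1$, $\mu_6^n$ and $\mu_6^n\rtimes S_n$, the ratio $|G|/V(X)$ is $2^n/n!$, $12^n/n!$ and $12^n$, respectively.

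If $p=2n+1$ is prime, take instead the Jacobian of $y^2=x^p+1$. It is simple, and we may take $G_0=\mu_{2p}$. The ratio is then $(4n+2)2^n/n!$.
\end{ex}

\section{\bf Linear parts acting on subvarieties of abelian varieties}

Here we bound $G_0$ in terms of the second plurigenus. As in \cite[\S5]{Zh}, the starting point is that the eigenvalues on $H^1(A,\CC)$ are stable under Galois conjugation. This alone bounds the Euler function $\varphi(m)$ of the order $m$ of an element. To bound $m$ itself we use a sumset; see \cite{Ma} for more general estimates of this kind.

\begin{lem}\label{sum}
Let $U=(\ZZ/m)^\times$, and let $S\subseteq U$ contain exactly one element of each set $\{u,-u\}$. Then $|S+S|\ge m/6.16$.
\end{lem}

\begin{proof}
We may assume $m\ge3$, so that $|S|=\varphi(m)/2$. Let $N$ be the number of solutions of $u_1+u_2+u_3+u_4=0$ in $U$. For a prime $m=p$ it is $((p-1)^4+(p-1))/p$. Lifting to prime powers and using the Chinese remainder theorem, we get
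$$N=\frac{\varphi(m)^4}{m}\prod_{p\mid m}\Big(1+\frac1{(p-1)^3}\Big)\le2.31\,\frac{\varphi(m)^4}{m}.$$
Indeed, the primes $2,3,5,7$ contribute less than $2.296$, and all the others less than $e^{1/256}$.

Let $N_S$ be the number of solutions of $s_1+s_2=s_3+s_4$ in $S$. Counting the solutions in $U$ with exactly two entries in $S$ gives $6N_S\le N$. By the Cauchy--Schwarz inequality,
$$|S+S|\ge\frac{|S|^4}{N_S}\ge\frac{6m}{16\cdot2.31}=\frac m{6.16}.\qedhere$$
\end{proof}

\begin{lem}\label{cyc}
Let $W\subseteq A$ be a subvariety of dimension $n\ge1$ generating $A$, and $g$ an automorphism of the variety $A$ preserving $W$. Suppose that all eigenvalues of $g$ on $H^0(A,\Omega_A^1)$ are primitive $m$-th roots of unity. Put $e=2\dim A/\varphi(m)$. Then
$$\lceil e/2\rceil\,m\le3.08\,n(n+1)\,P_2(W).$$
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity and $\Omega_s\subseteq H^0(A,\Omega^1_A)$ the $\zeta^s$-eigenspace. Since $g$ acts on $H^1(A,\QQ)$, we have $\dim\Omega_s+\dim\Omega_{-s}=e$ for all $s\in U$. Choose $S$ as in Lemma \ref{sum} with $\dim\Omega_s\ge\lceil e/2\rceil$ for all $s\in S$.

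Let $\tilde W$ be a resolution of $W$. The $1$-forms on $A$ restrict injectively to $\tilde W$. For $s,s'\in S$ and $0\ne\omega\in\Omega_{s'}$, the space $\omega\cdot\Omega_s\subseteq H^0(\tilde W,S^2\Omega^1_{\tilde W})$ has dimension at least $\lceil e/2\rceil$. The automorphism $g$ acts on it by $\zeta^{s+s'}$. Therefore
$$h^0(S^2\Omega^1_{\tilde W})\ge\lceil e/2\rceil\,|S+S|\ge\lceil e/2\rceil\,m/6.16 .$$

Now choose $1$-forms $\omega_1,\dots,\omega_n$ on $\tilde W$ with non-zero wedge product. Wedging with their $n$ products of degree $n-1$ gives a map $\Omega^1_{\tilde W}\to\OO(K_{\tilde W})^{\oplus n}$ which is generically an isomorphism. Its symmetric square is injective, so $h^0(S^2\Omega^1_{\tilde W})\le\binom{n+1}2P_2(W)$. The lemma follows.
\end{proof}

\begin{prop}\label{linear}
Let $W\subseteq A$ be a subvariety of dimension $n\ge1$ generating $A$; we allow $W=A$. Let $G_0$ be the linear part of a finite group of automorphisms of $A$ preserving $W$.
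\begin{itemize}
\item[\rm(1)] If $G_0$ is abelian and $A$ is $G_0$-simple, then $|G_0|\le3.1\,n(n+1)P_2(W)$.
\item[\rm(2)] If $A$ is simple, then $|G_0|\le37\,n(n+1)P_2(W)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For $1\ne g\in G_0$, the identity component of $\ker(g-1)$ is $G_0$-stable, hence zero. So $G_0$ acts freely on the non-zero $1$-forms. Being abelian, it is cyclic, and a generator has only primitive $|G_0|$-th roots of unity as eigenvalues. Apply Lemma \ref{cyc}.

(2) The group $G_0$ lies in the division algebra $D={\rm End}(A)\otimes\QQ$. Take $\langle g\rangle\trianglelefteq G_1\le G_0$ as in Lemma \ref{groups} (1). Let $m$ be the order of $g$ and $d=[G_1:\langle g\rangle]$. The subring $\QQ[g]$ is the $m$-th cyclotomic field, so Lemma \ref{cyc} applies to $g$.

Representatives of the $d$ cosets of $\langle g\rangle$ induce distinct automorphisms of this field by conjugation. Hence they are linearly independent over it. As $H_1(A,\QQ)$ is a vector space over $D$, we get $d\,\varphi(m)\le\dim_\QQ D\le2\dim A$, that is, $d\le e$. So
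$$|G_0|\le6dm\le12\lceil e/2\rceil m\le37\,n(n+1)P_2(W).\qedhere$$
\end{proof}

The following observation transfers these bounds to a triple.

\begin{lem}\label{down}
Let $(X,G,a)$ be an $n$-dimensional triple such that $W$ is of general type and generates $A$. Then $|G|\le|G_0|\,V(X)/(2\,n!)$. If, moreover, we are in case {\rm(1)} or {\rm(2)} of Proposition \ref{linear}, and $\kappa=3.1$ or $\kappa=37$ accordingly, then
$$|G|\le\kappa\,n(n+1)\frac{2^n}{n!}V(X).$$
In case {\rm(1)} with $n=1$ we have $|G|\le9.3\,V(X)$.
\end{lem}

\begin{proof}
Let $T$ be the group of translations induced by $H$, and $\overline W=W/T\subset A/T$. This subvariety is of general type, generates $A/T$, and is preserved by $G/H=G_0$. The map $X\to\overline W$ has degree at least $|H|$, so $V(X)\ge|H|\,V(\overline W)$. Thus
$$|G|/V(X)\le|G_0|/V(\overline W).$$
Now apply to $\overline W$ Theorem \ref{Severi} (2) for the first assertion, and Proposition \ref{linear} with Lemma \ref{adj} (2) for the second. For the last one, use instead $P_2(\overline W)=\frac32V(\overline W)$.
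\end{proof}

\section{\bf Seshadri constants of quotients; the proof of Theorem \ref{Th3}}

Let $X$ be an $n$-fold of general type and $G\le\Aut(X)$. Let $X_c$ be the canonical model \cite{BCHM}, $K=K_{X_c}$, and $\pi:X_c\to Y=X_c/G$ the quotient map. Write $K=\pi^*L$ with $L$ an ample $\QQ$-divisor. We define $\epsilon(X,G)$ to be the Seshadri constant of $L$ at a very general point. Equivalently, for a very general $x\in X_c$,
$$\epsilon(X,G)=\inf_C\frac{K\cdot C}{\sum_{g\in G}\mult_{gx}C},$$
where $C$ runs over the curves meeting the orbit $Gx$. The Seshadri constant at any smooth point of $Y$ is at most $\epsilon(X,G)$, and
\begin{equation}\label{vol}
V(X)/|G|=L^n\ge\epsilon(X,G)^n ;
\end{equation}
see \cite[\S5.1]{La}.

\begin{lem}\label{dict}
\begin{itemize}
\item[\rm(1)] Suppose that $G$ acts by a character on a subspace of $H^0(X,kK_X)$ which defines a generically finite map. Then $\epsilon(X,G)\ge1/k$.
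\item[\rm(2)] If $(k-1)\epsilon(X,G)>n+1$, then $H^0(X,kK_X)^G$ defines a generically finite map.
\end{itemize}
\end{lem}

\begin{proof}
(1) The subspace gives $n$ divisors which are $G$-stable and meet transversally at a general point $x$, hence at every point of $Gx$. A curve $C$ meeting $Gx$ is not contained in all of them. So $kK\cdot C\ge\sum_g\mult_{gx}C$.

(2) Let $\mu:\hat X\to X_c$ be the blowup of a very general orbit $Gx$, with exceptional divisor $E$. The divisor
$$k\mu^*K-2E-K_{\hat X}=(k-1)\mu^*K-(n+1)E$$
is ample. By Kawamata--Viehweg vanishing, $H^0(kK)$ surjects onto the sum of the spaces of $1$-jets at the points of $Gx$. Taking invariants, we see that $H^0(kK)^G$ generates the $1$-jets at $x$.
\end{proof}

The next lemma is the key step. It produces semi-invariant pluricanonical forms from a logarithmic Gauss map.

\begin{lem}\label{abel}
Let $N\trianglelefteq G$ with $G/N$ abelian, and let $0<\eta\le\min\{1,\epsilon(X,N)\}$. Then $\epsilon(X,G)\ge\eta/(2(n+2)^2)$.
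\end{lem}

\begin{proof}
Put $k=\lfloor(n+1)/\eta\rfloor+2\le(n+3)/\eta$. By Lemma \ref{dict} (2), $H^0(X,kK_X)^N$ defines a generically finite map. This space has a basis of eigenvectors of $G$. Choose eigenvectors $s_0,\dots,s_n$ such that the functions $f_i=s_i/s_0$, for $1\le i\le n$, are algebraically independent. Put
$$\theta=d\log f_1\wedge\dots\wedge d\log f_n,\qquad J=s_0\cdots s_n\,\theta,\qquad f_{n+1}=s_0/\theta^{\,k}.$$
The rational $n$-form $\theta$ is non-zero and $G$-invariant. Locally, $J$ is the determinant formed from the $s_i$ and their first derivatives, so it is a regular section of $((n+1)k+1)K_X$. The rational functions $f_1,\dots,f_{n+1}$ are eigenvectors of $G$. Their zeros and poles lie in the divisor $D$ of $s_0\cdots s_nJ$.

For $1\le i\le n+1$, let $\theta_i$ be the wedge product of the forms $d\log f_l$ with $l\ne i$. It is $G$-invariant and has at most simple poles, all along $D$. So the sections
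$$s_0\cdots s_nJ\,\theta_i\in H^0(X,k'K_X),\qquad k'=2(n+1)k+2\le2(n+2)^2/\eta,$$
are regular, and $G$ acts on all of them by the same character. By Lemma \ref{dict} (1), it remains to show that $[\theta_1:\dots:\theta_{n+1}]$ is generically finite.

Let $Z\subset(\CC^*)^{n+1}$ be the closure of the image of $(f_1,\dots,f_{n+1})$. It is a hypersurface, and $X\dashrightarrow Z$ is generically finite. Our map is the composite of this map with the Gauss map of $Z$ in the coordinates $\log z_i$.

Suppose that this Gauss map is not generically finite. The general fibre of a Gauss map is locally an affine subspace \cite[\S2]{GH}. Here the fibre is also algebraic in the torus, so the closures of its components are cosets of subtori of positive dimension. There are only countably many subtori, so $Z$ is stable under a subgroup $\CC^*\subset(\CC^*)^{n+1}$. Consider the measure
$$|z_{n+1}|^{2/k}\,|d\log z_1\wedge\dots\wedge d\log z_n|^2$$
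on $Z$. Its pullback to $X$ is $|s_0|^{2/k}$, so its total mass is finite and positive. Each element of $\CC^*$ multiplies the measure by a constant, which must therefore be $1$. But a compact subset of $Z$ of positive measure has infinitely many disjoint translates under $\CC^*$. This is a contradiction.
\end{proof}

When the quotient has large volume, we can pass to lower dimension. The first half of the proof follows the method of \cite{EKL}.

\begin{lem}\label{large}
Let $(X,G,a)$ be an $n$-dimensional triple with $V(X)>(n(n+1))^n|G|$. Then either $\epsilon(X,G)\ge1$, or there is a triple $(X',G',a')$ with $\dim X'<n$ such that
$$\epsilon(X,G)\ge\min\{1,\epsilon(X',G')/2\}.$$
Here $G'$ is a subgroup of $G$, and $a'$ maps to the same $A$, with the restricted action.
\end{lem}

\begin{proof}
We have $L^n>(n(n+1))^n$. Choose $p$ such that $pL$ is Cartier and $h^0(pL)>\binom{pn(n+1)+n-1}{n}$. Let $Y^\circ$ be the smooth locus of $Y$, let $P\subseteq Y^\circ$ be a non-empty affine open set, and let $\Gamma\subset Y^\circ\times P$ be the diagonal.

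For $1\le i\le n$, let $\mathfrak d_i\subseteq|{\rm pr}_1^*(pL)|$ consist of the divisors on $Y^\circ\times P$ with multiplicity at least $ip(n+1)$ along $\Gamma$. These systems are non-empty by the choice of $p$. Their base loci satisfy
$$\Gamma\subseteq B_1\subseteq\dots\subseteq B_n\ne Y^\circ\times P.$$
Put $\mathcal Z_0=\Gamma$, and choose successively a component $\mathcal Z_i$ of $B_i$ containing $\mathcal Z_{i-1}$. The dimensions lie between $n$ and $2n-1$, so $\mathcal Z_{i-1}=\mathcal Z_i=:\mathcal Z$ for some $i$.

Every member of $\mathfrak d_i$ has multiplicity at least $p(n+1)$ along $\mathcal Z$. For $i=1$ this is the definition. For $i\ge2$, a member of smaller multiplicity would give, by Theorem \ref{tools} (1), a member of $\mathfrak d_{i-1}$ not containing $\mathcal Z\subseteq B_{i-1}$.

Take a very general point $(z_0,t)\in\mathcal Z$. Then $z_0$ is very general in $Y$. Let $Z\subsetneq Y$ be the closure of the component of the fibre $\mathcal Z_t$ through $z_0$. Restricting $\mathfrak d_i$ to the fibre over $t$ gives a system $\mathfrak d\subseteq|pL|$ on the normal variety $Y$. The subvariety $Z$ is a component of its base locus, and every member has multiplicity at least $p(n+1)$ along $Z$.

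Let $z$ be a general point of $Z$. A curve $C\not\subset Z$ through $z$ is not contained in some member of $\mathfrak d$, so $L\cdot C\ge(n+1)\mult_zC$. If $Z$ is a point, we are done. Otherwise
\begin{equation}\label{restr}
\epsilon(X,G)\ge\min\{n+1,\ \epsilon(L|_Z;z)\}.
\end{equation}

Let $\tilde Z\subset X_c$ be a component of $\pi^{-1}(Z)$ passing through a point over $z_0$, and $G'$ its stabilizer. Let $X'$ be a $G'$-equivariant resolution of $\tilde Z$ mapping to $X$. Since $\tilde Z$ contains a very general point of $X_c$, the variety $X'$ is of general type, $G'$ acts faithfully on it, and the induced map $a':X'\to A$ is generically finite. So $(X',G',a')$ is a triple.

At the generic point of $\tilde Z$, the log canonical threshold of $\pi^*\mathfrak d$ is at most $n/(p(n+1))$. A combination of many general members gives an effective $D\sim_\QQ\lambda K$ with $\lambda<1$ such that $\tilde Z$ satisfies the hypothesis of Theorem \ref{tools} (2). Using the ample divisor $(1-\lambda)K$ in that theorem, we get
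$$2K|_{\tilde Z^\nu}\sim_\QQ K_{\tilde Z^\nu}+\Theta,\qquad\Theta\ge0 .$$

Let $r<\epsilon(X',G')$ be a positive rational number, and $G'x'$ a very general orbit in $X'$. Apply Seshadri's criterion on the canonical model of $X'$. For large and divisible $l$, we obtain a subsystem of $|lK_{X'}|$ which has multiplicity at least $lr$ at the points of $G'x'$ and has these points as isolated base points. Push it forward to $\tilde Z^\nu$ and add $l\Theta$, which does not meet the orbit. Intersecting with any curve $C\subset\tilde Z^\nu$ through a point of the orbit gives
$$2K\cdot C\ge r\sum_{g\in G'}\mult_{gx'}C .$$
Since $\tilde Z/G'$ is birational to $Z$, this says that $\epsilon(L|_Z;z)\ge r/2$ at the image $z$ of $x'$. Now use \eqref{restr}.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{Th3}}\end{setup}

Replacing $G$ by a subgroup of index $s$, we may assume that $G_0$ is solvable. Put $b=2(n+2)^2$. For a triple with solvable linear part, let $G^{[i]}\le G$ be the preimage of the $i$-th derived subgroup of $G_0$. By Proposition \ref{trans} and Lemma \ref{dict} (1), we have $\epsilon(X,H)\ge1/4$. If $G_0$ has derived length at most $\ell$, Lemma \ref{abel} gives $\epsilon(X,G)\ge b^{-\ell}/4$. With \eqref{vol}, this proves the second assertion.

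For the first, put $c=40\log_2(n+2)$. We show by induction on $d\le n$ that every $d$-dimensional triple with solvable linear part satisfies
\begin{equation}\label{goal}
\epsilon(X,G)\ge b^{-dc}.
\end{equation}
As $b\le(n+2)^3$, the case $d=n$ and \eqref{vol} give the theorem.

Let $i\ge0$ be the least index such that $G^{[i]}=H$ or $V(X)>(d(d+1))^d|G^{[i]}|$. In the first case $\epsilon(X,G^{[i]})\ge1/4$. In the second, we apply Lemma \ref{large} and the induction hypothesis. In both cases $\epsilon(X,G^{[i]})\ge b^{-(d-1)c}/4$. Applying Lemma \ref{abel} $i$ times, we get
\begin{equation}\label{low}
\epsilon(X,G)\ge b^{-(i+1)-(d-1)c}.
\end{equation}
So it suffices to prove $i+1\le c$.

Suppose that $i+1>c$; in particular $i+1>63$. By the minimality of $i$, the group $Q=G/G^{[i-1]}$ has derived length $i-1$, and $V(X)\le b^d|G^{[i-1]}|$. Together with \eqref{vol} and \eqref{low}, this gives
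$$|Q|\le\big(b/\epsilon(X,G)\big)^d\le b^{\,d(i+2+(d-1)c)}\le b^{\,2n^2(i+1)}.$$
Since $\log_2b\le2(n+2)$, we have $\log_2|Q|\le4(n+2)^3(i+1)$. Lemma \ref{groups} (3) now yields
$$i+1<17+9\log_2(n+2)+3\log_2(i+1).$$
The last term is at most $(i+1)/3$ because $i+1>63$. Hence
$$i+1<25.5+13.5\log_2(n+2)<c,$$
a contradiction. This proves \eqref{goal} and Theorem \ref{Th3}.

\section{\bf Proofs of Theorems \ref{Th1} and \ref{Th2}}

We begin with a statement that covers two of the assertions at once. Its first step is the fibration argument of \cite[\S\S3, 6]{Zh}.

\begin{prop}\label{main}
Let $(X,G,a)$ be an $n$-dimensional triple. Then $|G|\le c^nV(X)/n!$ in each of the following cases:
\begin{itemize}
\item[\rm(I)] $G_0$ is abelian and $c=12$;
\item[\rm(II)] the simple isogeny factors of $A$ are pairwise non-isogenous and $c=42$.
\end{itemize}
\end{prop}

\begin{proof}
Both hypotheses pass to subgroups of $G$, and to stable abelian subvarieties and quotients of $A$. In case (II) every abelian subvariety is stable, so $G_0$-simple means simple. Put $\kappa=3.1$ in case (I) and $\kappa=37$ in case (II). Then
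\begin{equation}\label{num}
\kappa\,k(k+1)\le(c/2)^k\quad(k\ge2),\qquad \kappa\,k(k+1)\le c\,2^{k+1}\quad(k\ge1).
\end{equation}

Let $A'$ be a quotient of $A$ by a $G_0$-stable abelian subvariety. Put $k=\dim A'$, and let $G_0(A')$ be the image of $G_0$ in its automorphism group. If $A'$ is non-zero and $G_0$-simple, Proposition \ref{linear} with $W=A'$ gives $|G_0(A')|\le\kappa k(k+1)$. For $k=1$ we also have $|G_0(A')|\le6$. In general, $A'$ is equivariantly isogenous to a product of $G_0$-simple quotients. So \eqref{num} gives
\begin{equation}\label{flat}
|G_0(A')|\le(c/2)^k,\qquad\text{and}\quad |G_0(A')|\le c\,2^{k+1}\ \text{ if $A'$ is $G_0$-simple}.
\end{equation}

We argue by induction on $n$. We may assume that $W$ generates $A$. Replacing $A$ by a stable quotient, we may also assume that the image of $X$ in every stable quotient of smaller dimension has dimension less than $n$.

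\emph{Case 1: the image $W'$ of $X$ in some stable quotient $A'$ is of general type, and $0<k=\dim W'<n$.} Take the Stein factorization of $X\to W'$ and resolve equivariantly. We get a $G$-equivariant fibration $X\to Y$ of smooth varieties, with $Y\to W'$ generically finite. Both $Y$ and the general fibre $F$ are of general type.

Let $N$ be the kernel of the action on $Y$. It acts trivially on $A'$, because $W'$ generates $A'$, and it acts faithfully on $F$. So $(Y,G/N,Y\to A')$ and $(F,N,a|_F)$ are triples satisfying the same hypothesis. By induction and Theorem \ref{fib} (1),
$$|G|=|G/N|\,|N|\le c^n\,\frac{V(Y)}{k!}\cdot\frac{V(F)}{(n-k)!}\le c^n\,\frac{V(X)}{n!}.$$

\emph{Case 2: $W=A$.} Then $|G_0|\le(c/2)^n$ by \eqref{flat}, and Proposition \ref{trans} gives the result.

Assume from now on that neither case occurs. The subvariety $B$ in Theorem \ref{fib} (2) is $G_0$-stable, so that theorem shows that $W$ is of general type. The same argument applies to any stable quotient $A'$ with $0<\dim A'<\dim A$. The image of $X$ in $A'$ has dimension less than $n$, and if it were a proper subvariety we would be in Case 1. Hence $\dim A'\le n-1$.

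\emph{Case 3: $A$ is not $G_0$-simple.} By equivariant Poincar\'e reducibility, there is an isogeny $A\to A'\times A''$ onto a product of non-zero stable quotients, with $A''$ being $G_0$-simple. Both have dimension at most $n-1$. By \eqref{flat},
$$|G_0|\le(c/2)^{n-1}\cdot c\,2^{n}=2c^n .$$
The first assertion of Lemma \ref{down} gives the result.

\emph{Case 4: $A$ is $G_0$-simple.} For $n\ge2$, use the second assertion of Lemma \ref{down} and \eqref{num}. For $n=1$, use its last assertion in case (I) and Hurwitz's theorem in case (II).
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{Th1}}\end{setup}

Since $|G|=|H|\,|G_0|$, assertion (1) follows from Proposition \ref{trans}. For (2), apply case (I) of Proposition \ref{main} to the preimage in $G$ of an abelian subgroup of index $j$ in $G_0$. The cases of equality are in Example \ref{example}.

\begin{setup}{\bf Proof of Theorem \ref{Th2}}\end{setup}

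(1) Take $G=\Bir(X)$ and $A=\Alb(X)$. If $W=A$, then $|G_0|\le37n(n+1)$ by Proposition \ref{linear} (2), and we apply Theorem \ref{Th1} (1). Otherwise $W$ is of general type by Theorem \ref{fib} (2), and we apply Lemma \ref{down}. The number $37n(n+1)2^n/n!$ takes its maximum $592$ at $n=3$, and is less than $1$ for $n\ge11$.

(2) This is case (II) of Proposition \ref{main}.

(3) An element of $G$ with non-trivial linear part has a non-empty finite fixed locus on $\Alb(X)$. So its linear part does not have the eigenvalue $1$. Thus $G_0$ acts freely on the non-zero $1$-forms. By Lemma \ref{groups} (2), we can apply Theorem \ref{Th3} with $s\le24$ and $\ell=2$. This gives
$$|G|\le24\cdot4^n\big(2(n+2)^2\big)^{2n}V=24\,(2n+4)^{4n}V$$
and completes the proof of Theorem \ref{Th2}.

\end{document}
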